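# The $S^1$–Euler Characteristic of an Arbitrary Continuous Circle Action

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geoghegan and Nicas expressed the Hochschild homology trace of a circle action as a sum over equivariant cells, assuming a polyhedral $S^1$–CW structure. We prove a formula of the same shape for every continuous circle action on a compact Euclidean neighborhood retract, in particular on a finite complex or a compact topological manifold. Canonical integers replace the numbers of cells, and the formula holds in $HH_1(\mathbb ZG)$, torsion included. The resulting $S^1$–Euler characteristic is a non-equivariant homotopy invariant when the class of an orbit is trivial or has infinite order, and this fails for every other order.

## §0. Introduction

In this paper we show that the $S^1$–Euler characteristic of Geoghegan and Nicas [GN], and the theorem identifying it with a trace, need no hypothesis on the action beyond continuity.

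Let $S^1=\mathbb R/\mathbb Z$ act on a connected space $X$ by maps $\phi_t$, and let $G=\pi_1(X)$. The action defines an element $\gamma\in\pi_1(X^X,\mathrm{id})$, and evaluation at the basepoint gives a central element $\gamma_0\in G$. Write $\langle g,i\rangle\in HH_1(\mathbb ZG)$ for the class of the cycle $g\otimes g^{-1-i}$. For a finite $S^1$–CW complex, the invariant of [GN] is
$$\sum_{n\ge0}(-1)^{n+1}\sum_j\sum_{i=1}^{|H_j|}\langle g_{j,n},i\rangle.\tag{0.1}$$
Here $j$ runs over the $S^1$–$n$–cells with finite isotropy group $H_j$, and $g_{j,n}$ goes once around an orbit in the cell. On the other hand, a finite complex $K$ with a loop $\gamma$ of self-maps has a trace
$$\tilde{\mathcal X}_1(K)(\gamma)=\big[\operatorname{trace}(\tilde\partial\otimes\tilde D^\gamma)\big]\in HH_1(\mathbb ZG),\tag{0.2}$$
formed from the boundary operator and the chain homotopy in the universal cover. Theorem 4.9 of [GN] compares the two for $S^1$–CW complexes with piecewise linear attaching maps. It says that they have the same components outside the Gottlieb subgroup, and that the other components agree up to an inner derivation.

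The trace makes sense for any continuous action, but there may be no equivariant cells to count. A wedge of smaller and smaller discs, rotating at speeds $1,2,3,\dots$, has infinitely many isotropy groups. If $A$ is an acyclic finite complex which is not simply connected, a similar wedge of joins $S^1*A$ has a fixed set which is not locally contractible. Both wedges are compact Euclidean neighborhood retracts (ENRs).

To any continuous action on a compact connected ENR we attach finitely many integers $\mu(m,g)$. They are indexed by positive integers $m$ and conjugacy classes of loops $g$ of the form $t\mapsto\phi_{t/m}x$, where $\phi_{1/m}x=x$. We set
$$\tilde\chi_{S^1}(X)=-\sum_{(m,g)}\mu(m,g)\sum_{i=1}^m\langle g,i\rangle.\tag{0.3}$$
For any finite $S^1$–CW complex, polyhedral or not, $\mu(m,g)$ is the signed number of cells of type $(m,g)$, so (0.3) reduces to (0.1) (Proposition 4.6). Our main result, Theorem 5.2, is that **(0.2) equals (0.3) for every finite complex $K$ in the simple homotopy type of $X$, once the lifts of the cells are suitably chosen.** If $X$ is itself a finite CW complex we may take $K=X$, and its cells need bear no relation to the action.

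It is not hard to split the trace into local contributions, one for each rotation that has fixed points. Formula (0.3) says much more. Each contribution is an integral combination of orbits, and rotations of the same order, such as $1/5$ and $2/5$, contribute with the same multiplicities. This has to be proved even when the orbits are torsion classes, where rational coefficients detect nothing. The main tool is an integral chain retraction onto $X$ that commutes strictly with the flow. It exists although $X$ need not be an equivariant neighborhood retract.

We obtain three further results.

- If $\gamma_0$ is trivial or has infinite order, $\tilde\chi_{S^1}(X)$ depends only on the non-equivariant homotopy type of $(X,\gamma)$. For each finite order $n\ge2$ this fails, even for linear actions on a single lens space (Theorem 6.1).
- If the action extends to a continuous $T^2$–action with finite isotropy, then $\tilde\chi_{S^1}(X)=0$ (Corollary 4.7). Corollary 5.5 of [GN] requires cell structures and gives vanishing only up to an inner derivation.
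- The trace need not have the form (0.3) if the circle acts only on a homotopy equivalent complex (Example 6.2).

Several ingredients come from earlier work. Localizing Hochschild traces near fixed points is the subject of [GN₁, GN₂], and we use the language of geometric modules [Q]. The numbers $\nu$ of §4 are modelled on Fuller's index [Fu], which Fenske [Fe] extended to ANRs. Their integrality properties are analogous to Dold's congruences [Do]. Lemma 1.3 is a local form of a theorem of Bouc [Bo] on acyclic complexes; see also [KW]. The use of large primes in Proposition 4.3 follows Zalesskii [Z] and Bass [Ba]. Equivariant Euler characteristics and Lefschetz indices for smooth actions and equivariant ANRs are studied in [LR, Wr]. We know of no earlier version of (0.3) for general continuous actions.

Our proof uses finite dimensionality. The local Smith theory behind it fails on the Hilbert cube [vMW], and we do not know whether Theorem 5.2 holds for infinite dimensional compact ANRs.

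After the algebra of §1, we localize the trace in §2 and build the chain retraction in §3. The integers $\mu$ are constructed in §4, the core of the paper. The trace formula is completed in §5, and invariance is discussed in §6.

## §1. Algebraic preliminaries

### (A) Hochschild traces

We follow the conventions of [GN], and write $\sim$ for homology of Hochschild chains. The *marker* of $a\otimes b$, for $a,b\in G$, is the conjugacy class of $ab$. Markers decompose $HH_1(\mathbb ZG)$ as $\bigoplus_{[g]}H_1(Z(g))$, where $Z(g)$ is the centralizer. The map $\varepsilon_*:HH_1(\mathbb ZG)\to H_1(G)$, $a\otimes b\mapsto\{a\}$, is an isomorphism on the summand $HH_1(\mathbb ZG)_1$ with trivial marker. The element $\gamma$ acts by $a\otimes b\mapsto a\otimes b\gamma_0^{-1}$. The class $\langle g,i\rangle$ depends on $g$ only up to conjugacy, and
$$1\otimes a\sim0,\qquad [g^k\otimes g^{-k-i}]=k\langle g,i\rangle,\qquad \langle g^k,i\rangle=k\langle g,ki\rangle.\tag{1.1}$$

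For an operator $\Delta$ of degree one on a finite based $\mathbb ZG$–complex, put
$$\operatorname{Tr}(\Delta)=\sum_n(-1)^n\operatorname{trace}(\partial_{n+1}\otimes\Delta_n).$$
If $\Delta(\sigma)=\tilde F_*(I\times\sigma)$ for a cellular homotopy $F$ representing $\gamma$, then $\operatorname{Tr}(\Delta)$ represents (0.2).

**Lemma 1.1.** *(a) If $E$ has degree two, then $\operatorname{Tr}(\partial E-E\partial)\sim0$.*

*(b) If $u$ is a chain map and $\Delta$ has degree one in the opposite direction, then*
$$\operatorname{Tr}(u\Delta)-\operatorname{Tr}(\Delta u)\sim\sum_n(-1)^n\operatorname{trace}\big(u_n\otimes(\partial\Delta+\Delta\partial)_n\big).$$

*Proof.* The boundary of $\operatorname{trace}(A\otimes B\otimes M)$ gives
$$\operatorname{trace}(AB\otimes M)\sim\operatorname{trace}(A\otimes BM)+\operatorname{trace}(B\otimes MA).$$
For (a), apply this to $\partial\partial\otimes E=0$. For (b), apply it to both sides of $\partial u\otimes\Delta=u\partial\otimes\Delta$. ∎

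Write $a\equiv b$ if $a-b\in(1-\gamma)HH_1(\mathbb ZG)_1$. We need two facts from [GN]. First, as the lifts of the cells vary, $\tilde{\mathcal X}_1(K)(\gamma)$ runs through exactly one $\equiv$ class [GN, Proposition 2.3]. Second, for a homotopy equivalence $f:K\to K'$,
$$f_*\tilde{\mathcal X}_1(K)(\gamma)-\tilde{\mathcal X}_1(K')(f_*\gamma)=(1-f_*\gamma)\operatorname{DT}(b).\tag{1.2}$$
Here $b\in K_1(\mathbb Z\pi_1K')$ represents the Whitehead torsion of $f$, and $\operatorname{DT}$ is the Dennis trace [GN, proof of Theorem 2.8]. In particular the $\equiv$ class is a simple homotopy invariant.

### (B) Functions on cyclic groups

Let $\mathbb Z_m\subset S^1$ be the subgroup of order $m$. Let $R_m$ be the group of functions on $S^1$ spanned by the functions $[\mathbb Z_m:H]\,\mathbf 1_{w+H}$, for $H\le\mathbb Z_m$ and $w\in\mathbb Z_m$. Note that $pR_{m/p}\subset R_m$ for each prime $p\mid m$.

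**Lemma 1.2.** *If $f\in R_m$ vanishes on the generators of $\mathbb Z_m$, then $f\in\sum_{p\mid m}pR_{m/p}$.*

*Proof.* First let $m>1$ be a power of $p$. A coset of a proper subgroup either lies in $\mathbb Z_{m/p}$ or consists of generators. Hence $f=c\mathbf 1_{\mathbb Z_m}+f'+f''$, where $f'\in pR_{m/p}$, and $f''$ is supported on generators and has values divisible by $p$. The hypothesis gives $p\mid c$ and $f=c\mathbf 1_{\mathbb Z_{m/p}}+f'$, as required. It follows that $R_m$ is the direct sum of $pR_{m/p}$ and a free group which restricts injectively to the generators.

In general, $R_m$ is the tensor product of the groups belonging to the prime power factors of $m$. The tensor product of the free complements restricts injectively to the generators. All the other summands lie in $\sum_p pR_{m/p}$. ∎

### (C) Smith theory for a chain of inclusions

Let $\tilde C$ denote augmented cellular chains.

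**Lemma 1.3.** *Given $n$ and a finite cyclic group $H$, there is a number $k$ with the following property. Let $P_0\subset\dots\subset P_k$ be non-empty $H$–CW complexes of dimension at most $n$, and suppose each inclusion is non-equivariantly null-homotopic. Then $\tilde C(P_0)^H\to\tilde C(P_k)^H$ is zero on integral homology.*

*Proof.* Call a complex depending naturally on $P=P_i$ *null* if its homology is killed by any sufficiently long run of consecutive inclusions, the length depending only on $n$ and $|H|$. If two terms of a natural short exact sequence are null, so is the third. The same reasoning applies to individual groups in a long exact sequence.

Take coefficients in $\mathbb F_p$, and let $S$ be the Sylow $p$–subgroup of $H$. For $t\in S$ of order $p$, let $\rho,\bar\rho$ be $1-t$ and $1+t+\dots+t^{p-1}$, in either order. There are Smith sequences [Br, III.3]
$$0\to\bar\rho\tilde C(P)\oplus\tilde C(P^t)\to\tilde C(P)\to\rho\tilde C(P)\to0.$$
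Since $\tilde C(P)$ is null, descending induction on the degree shows that $\rho\tilde C(P)$ and $\tilde C(P^t)$ are null. Repeating the argument shows that $\tilde C(P^{S'})$ is null for all $S'\le S$.

If $S'<S''\le S$ are consecutive subgroups, then $E=C(P^{S'},P^{S''})$ is a null complex of free $\mathbb F_p[S/S']$–modules. Now let $\rho,\bar\rho$ be $1-t$ and the norm, for a generator $t$ of $S/S'$. The same induction, applied to $0\to\bar\rho E\to E\to\rho E\to0$, shows that $E^S$ is null. Filtering by fixed sets, we see that $\tilde C(P)^S$ is null. Hence so is its natural summand $\tilde C(P)^H$.

Finally put $B=\tilde C(P;\mathbb Z)^H$. We have $B/pB=\tilde C(P;\mathbb F_p)^H$, so $B/|H|B$ is null. Thus a bounded number of inclusions carries $H_*(B)$ into $|H|\,H_*(B)$. Multiplication by $|H|$ factors through $\tilde H_*(P)$, so one more inclusion kills the image. ∎

## §2. Local traces

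From now on $X$ is a compact connected ENR with a continuous circle action and an invariant metric.

### (A) Pieces and scales

Let $X_m$ be the fixed set of $\mathbb Z_m$. Let $X(m,g)$ consist of those $x\in X_m$ for which the loop $t\mapsto\phi_{t/m}x$ lies in the conjugacy class of $g$. This set is invariant, and it is open and closed in $X_m$. If it is non-empty, then $g^m=\gamma_0$.

**Definition 2.1.** A *piece* is a pair $(m,g)$, with $g$ taken up to conjugacy, for which $X(m,g)\neq\emptyset$. If the action has a fixed point, we also require $g\ne1$. We write $(d,h)\le(m,g)$ if $d\mid m$ and $g^{m/d}$ is conjugate to $h$. In that case $X(m,g)\subset X(d,h)$.

We use the same name for a piece and its set $X(m,g)$. Orbits near a fixed point are null-homotopic, so the pieces avoid a neighborhood of the fixed set. Outside such a neighborhood the isotropy groups have bounded order, by compactness and the slice theorem. Hence there are finitely many pieces, and their union $Z_0$ is compact.

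Choose a compact invariant neighborhood $Z$ of $Z_0$ containing no fixed point. By Mostow's theorem [M], $Z$ embeds equivariantly in an orthogonal representation $V$. The interior of $Z$ in $X$ is an ENR, so it is the image of a retraction $r$ defined on a neighborhood in $V$. This retraction need not be equivariant.

Let $N$ be a multiple of all the non-zero weights of $V$. Take it so large that orbit segments of duration $2/N$ are much smaller than any essential loop in $X$. Represent $T\in\mathbb Z_N$ by a number in $(0,1]$, and put
$$J_T=[T-\tfrac1{2N},\,T+\tfrac1{2N}].$$
The symbol $(T,F)$ will always mean that $T\in\mathbb Z_N$ has order $d$ and $F=X(d,h)$ is a piece. Choose invariant neighborhoods $U_F\subset Z$ with $\overline{U}_F\cap X_d=F$, pairwise disjoint for each $d$.

We use two constants $\eta\gg\delta>0$. A quantity is *small* if it is bounded by a function of $\eta$ tending to zero with $\eta$. It is *tiny* if the same holds with $\delta$ in place of $\eta$. These functions may depend on the data fixed so far, but not on the cell structures chosen below, and each proof uses finitely many of them. We first choose $\eta$ so that small quantities are negligible compared with the fixed data. We then choose $\delta$ so that tiny quantities are negligible compared with $\eta$. Compactness gives:

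**(2.1)** *If $x\in U_F$, $t\in J_T$, and $\phi_tx$ is at small distance from $x$, then $(x,t)$ is at small distance from $F\times\{T\}$.*

### (B) The trace over a piece

Consider based $\mathbb Z$–complexes whose basis elements have *positions* in $X$. An operator is *controlled* if each non-zero entry joins positions at small distance. All boundary operators will be controlled. An operator *follows* $J\subset J_T$ if, for each non-zero entry from position $x$ to position $x'$, some $\phi_tx$ with $t\in J$ is at small distance from $x'$.

Each such entry determines a homotopy class of paths: a short jump, preceded in the second case by the flow for time $t$. After lifting the positions to $\tilde X$, we therefore obtain matrices over $\mathbb ZG$, compatibly with composition.

A *sweep* is an operator $\Delta$ of degree one which follows $J_T$, and for which $\partial\Delta+\Delta\partial$ is a sum of operators following the endpoints of $J_T$. Let $\operatorname{Tr}_F(\Delta)$ be the sum of the terms of $\operatorname{Tr}(\Delta)$ positioned in $U_F$.

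**Lemma 2.2.** *For a sweep $\Delta$, the chain $\operatorname{Tr}_F(\Delta)$ is a cycle, and the following hold.*

*(a) Its class is unchanged on adding to $\Delta$ an operator following an endpoint, or an operator $\partial E-E\partial$ with $E$ following $J_T$.*

*(b) $\operatorname{Tr}_F(u\Delta)\sim\operatorname{Tr}_F(\Delta u)$ for a controlled chain map $u$.*

*(c) The class of $\operatorname{Tr}_F(\Delta e)$ depends only on the controlled homotopy class of the controlled chain map $e$.*

*Proof.* Consider the trace of a tensor in which one factor follows $J_T$ and the others are controlled. By (2.1), any term meeting $U_F$ lies entirely at small distance from $F$. There are no such terms if that factor follows an endpoint. So restriction to $U_F$ commutes with the Hochschild boundary, $\operatorname{Tr}_F(\Delta)$ is a cycle, and Lemma 1.1 gives (a) and (b). For (c), apply (a) to
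$$\Delta(\partial h+h\partial)=(\partial\Delta+\Delta\partial)h-(\partial\Delta h-\Delta h\partial).\qquad∎$$

The operators in this lemma need only be defined on the basis elements occurring in these traces.

### (C) Decomposition of the trace

Let $Q$ be the Hilbert cube. There is a homeomorphism $\kappa:X\times Q\to P\times Q$ with $P$ a finite polyhedron, and it determines a well defined simple homotopy type for $X$. For a finite CW complex this is the usual one [Ch, We].

Put $K=P\times I^n\subset P\times Q$. Define $\alpha:K\to X$ by $\kappa^{-1}$ followed by projection, and $\beta:X\to K$ by $\kappa(\,\cdot\,,0)$ followed by projection. For large $n$, the map $\alpha\beta$ is at tiny distance from the identity. Contracting the $Q$–coordinate of $X\times Q$ gives a homotopy $\beta\alpha\simeq\mathrm{id}$ whose tracks have tiny images under $\alpha$. Triangulate $K$ so that the simplices have tiny images, and use $\alpha$ to position them.

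Choose a cellular approximation to $\beta\phi_t\alpha$ on a fine subdivision of the time interval containing the endpoints of the $J_T$. Its restriction to $J_T$ induces a sweep $\Delta_T$. Put $\tau(T,F)=[\operatorname{Tr}_F(\Delta_T)]$.

**Proposition 2.3.** *If the action has no fixed point, then*
$$\tilde{\mathcal X}_1(K)(\gamma)\equiv\sum_{(T,F)}\tau(T,F).$$
*If it has a fixed point, the difference of the two sides lies in $HH_1(\mathbb ZG)_1$.*

*Proof.* Put $t_0=1/2N$. Join $\mathrm{id}_K$ to $\beta\alpha$ by the homotopy above, and continue by $\beta\phi_t\alpha$ for $0\le t\le t_0$. Let $\Delta'$ be the resulting chain homotopy. The loop $\gamma$ is represented by this path, then $\beta\phi_t\alpha$ for $t_0\le t\le1+t_0$, then the reverse of the first path. Its trace is therefore
$$\sum_T\operatorname{Tr}(\Delta_T)+(1-\gamma)\operatorname{Tr}(\Delta').$$
The tracks of the first path are short. So every term of $\operatorname{Tr}(\Delta')$ has trivial marker, and in particular is a cycle.

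Each term of $\operatorname{Tr}(\Delta_T)$ lies near a pair $(x,t)$ with $t\in J_T$ and $\phi_tx=x$. Its marker is the inverse of the loop traced by $x$ in time $t$. If the action has no fixed point, or if this loop is essential, then $t=T$ and $x$ lies in a unique $F$. The term then belongs to $\operatorname{Tr}_F(\Delta_T)$. ∎

## §3. Chain maps commuting with the flow

### (A) A cell structure on $V$

Write $V=\mathbb R^l\oplus\mathbb C_{w_1}\oplus\dots\oplus\mathbb C_{w_k}$, with positive weights $w_j\mid N$. Let $L$ be a multiple of $2N$. Divide $\mathbb R^l$ into cubes of side $1/L$. Divide $\mathbb C_{w_j}$ by the circles with radii in $\frac1L\mathbb Z$ and the rays with arguments in $\frac{2\pi w_j}{L}\mathbb Z$. Give $V$ the product cell structure, with $L$ so large that cells near $Z$ have diameter less than $\delta$. Let $\mathcal C$ be its cellular chain complex.

The rotation $\theta=\phi_{1/L}$ permutes the oriented cells, and a power of $\theta$ preserving a cell fixes it pointwise. Let $\theta_j$ be the rotation in the $j$th complex factor and $D_j$ the corresponding chain homotopy. Thus $D_j$ takes vertices other than the origin to arcs, takes radial edges to sectors, and kills the other cells. With the usual tensor product signs, put
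$$D=\sum_j\theta_1\cdots\theta_{j-1}D_j.$$
Then
$$\theta^L=1,\qquad \theta D=D\theta,\qquad D^2=0,\qquad \partial D+D\partial=\theta-1.\tag{3.1}$$
Let $\Lambda$ be the differential graded ring with generators $\theta,D$ and these relations. Its modules are parachain complexes in the sense of [GJ]. The operator $D$ is induced by the cellular homotopy that rotates the coordinates one after another.

Call a cell a *generator* if its first complex factor other than the origin is a vertex or a radial edge. If that factor is the $j$th, then $Db=\pm D_jb+(\text{generators})$. Consequently the elements $b$ and $Db$, for generators $b$, form a basis of $\mathcal C$ near $Z$. The change of basis and its inverse move cells a tiny distance.

The generators are permuted by $\theta$, with stabilizers $H_b\le\mathbb Z_N$. Choose points $y_b\in b$ equivariantly. We locate both $b$ and $Db$ at $y_b$, and give them the position $r(y_b)$ in $X$.

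### (B) Invariant fillings

**Lemma 3.1.** *Let $Z_1$ be a compact subset of the interior of $Z$. There are $s_0>0$ and a function $\omega$, independent of $L$ and with $\omega(s)\to0$ as $s\to0$, having the following property. Let $\delta\le s'\le s\le s_0$, and let $H\le\mathbb Z_N$ fix $x\in Z_1$. Then an $H$–invariant reduced cycle supported within $s$ of $x$ and within $s'$ of $Z$ bounds an $H$–invariant chain supported within $\omega(s)$ of $x$ and within $\omega(s')$ of $Z$.*

*Proof.* Let $P(s,s')$ be the union of the closed cells containing a point within $s$ of $x$ and within $s'$ of $Z$. This is an $H$–complex. Move each of its points $y$ linearly to $r(y)$, and then to $x$ along the $r$–image of the segment from $r(y)$ to $x$. By uniform continuity of $r$, this contracts $P(s,s')$ inside $P(\omega_1(s),\omega_1(s'))$, where $\omega_1(s)\to0$ and $\omega_1$ is independent of $x$ and $L$. Iterate, and apply Lemma 1.3 with $n=\dim V$. ∎

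### (C) Approximations

Let $Z'\subset V'$ be data of the same kind, and let $\psi:Z'\to Z$ be equivariant. Let $\mathcal E$ be an augmented $\Lambda$–complex of bounded dimension with a basis $\{b,Db\}$ as above, located equivariantly in $V'$. Assume that $\partial$ moves basis elements a tiny distance. The main example is $\mathcal E=\mathcal C$ with $\psi=\mathrm{id}$.

Fix a compact invariant subset of the interior of $Z'$ which $\psi$ carries into the interior of $Z$. In the main example it is a neighborhood of $Z_0$. Our operators will be defined on the basis elements within $\eta$ of this subset. We allow ourselves to shrink this domain slightly, finitely many times.

**Definition 3.2.** An operator $\mathcal E\to\mathcal C$ is *admissible over $\psi$* if

1. a basis element at small distance from $z\in Z'$ goes to a chain at small distance from $\psi(z)$;
2. all its values lie at tiny distance from $Z$.

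An *approximation to $\psi$* is an admissible chain map preserving augmentations.

Condition (2) keeps the edge of the domain out of our traces. A term over $F$ with an admissible factor involves only basis elements at tiny distance from $Z$ and small distance from $F$.

**Proposition 3.3.** *There is a $\Lambda$–linear approximation to $\psi$. Any two approximations are joined by an admissible chain homotopy, which can be chosen $\Lambda$–linear if both are $\Lambda$–linear.*

*Proof.* We define $f$ by induction on the dimension of the generators, one $\theta$–orbit at a time. The point $y_b$ is fixed by $H_b$. By compactness it is at small distance from a point $z\in Z'$ fixed by $H_b$.

The chain $f(\partial b)$ is already defined. It is an $H_b$–invariant reduced cycle at small distance from $\psi(z)$ and tiny distance from $Z$. In dimension zero we read $f(\partial b)$ as $1$ in the augmented complex. Let $f(b)$ be an invariant filling given by Lemma 3.1, and put
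$$f(\theta^kb)=\theta^kf(b),\qquad f(D\theta^kb)=D\theta^kf(b).$$
By (3.1), $f$ commutes with $\partial$ on these elements too. The induction has boundedly many stages, so $f$ is admissible.

For a homotopy from $f$ to $f'$, let $h(b)$ be an invariant filling of $f'(b)-f(b)-h(\partial b)$. Put $h(\theta^kb)=\theta^kh(b)$ and $hD=-Dh$. Without $\Lambda$–linearity, carry out the same induction on all basis elements, using Lemma 3.1 for the trivial group. ∎

We write $e:\mathcal C\to\mathcal C$ for a $\Lambda$–linear approximation to the identity.

## §4. The multiplicities

### (A) A rational index

For an operator $f$ commuting with $\theta$ and, up to sign, with $D$, let $\bar f$ be its matrix on the generators modulo the elements $Db$. This matrix commutes with $\theta$. We have $\overline{ff'}=\bar f\,\bar f'$ for $\Lambda$–linear operators.

Let $\operatorname{str}_F$ denote the sum of the diagonal entries at generators positioned in $U_F$, with signs $(-1)^{\dim b}$. For a $\Lambda$–linear approximation $f$ to the identity, define
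$$\nu(f;T,F)=\frac1L\sum_{k/L\in J_T}\operatorname{str}_F(\theta^k\bar f).\tag{4.1}$$
By (2.1), only generators at small distance from $F$, and values of $k/L$ at small distance from $T$, contribute. The definition also makes sense with rational coefficients.

**Lemma 4.1.** *The number $\nu(f;T,F)$ is invariant under admissible $\Lambda$–linear homotopies. For $\Lambda$–linear approximations $u,v$ to the identity in opposite directions, $\nu(uv;T,F)=\nu(vu;T,F)$.*

*Proof.* The second assertion is the cyclic property of the trace, which localizes by (2.1). For the first, write $h(b)=\bar hb+Dh'b$. Then (3.1) gives
$$\overline{\partial h+h\partial}=\bar\partial\bar h+\bar h\bar\partial+(\theta-1)h'.$$
The first two terms cancel in the supertrace. The third telescopes in (4.1), leaving terms at the ends of $J_T$, which vanish. ∎

**Proposition 4.2.** *The number $\nu(T,F)=\nu(e;T,F)$ is the same for all sufficiently fine choices.*

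*Proof.* Proposition 3.3 and Lemma 4.1 show that it is unchanged when we replace $e$, or decrease $\eta$ while $L$ is large. To compare two choices of $Z\subset V$, take a common $L$ and approximate the identity in both directions. Enlarging $N$ has no effect on (4.1).

It remains to compare $L$ with a multiple $L'=sL$. Use primes for the objects belonging to $L'$. Map $\Lambda\to\Lambda'$ by
$$\theta\mapsto\theta'^s,\qquad D\mapsto(1+\theta'+\dots+\theta'^{s-1})D',$$
and put $\mathcal E=\Lambda'\otimes_\Lambda\mathcal C$ near $Z$. Its generators are the elements $\theta'^jb$ with $0\le j<s$, located at $\phi_{j/L'}y_b$. Formula (4.1) gives $\nu(1\otimes e)=\nu(e)$.

Filter by the dimension of the generators. On the graded pieces, the inclusion $\mathcal C\to\mathcal E$ is a sum of subdivisions of polygons. So the graded quotient has a contraction moving elements a tiny distance. Lift it to an operator $c$ on $\mathcal E/\mathcal C$. Then $\partial c+c\partial$ is unipotent, and $c(\partial c+c\partial)^{-1}$ is a contraction which also moves elements a tiny distance.

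Hence every cycle of $\mathcal E$ is homologous, within a tiny distance, to a cycle of $\mathcal C$. Filling that cycle and averaging over $H$ proves Lemma 3.1 for $\mathcal E\otimes\mathbb Q$. So Proposition 3.3 holds rationally with target $\mathcal E$. Choose $\Lambda'$–linear rational approximations $u:\mathcal E\to\mathcal C'$ and $v:\mathcal C'\to\mathcal E$ to the identity. Then
$$\nu(e)=\nu(1\otimes e)=\nu(vu)=\nu(uv)=\nu(e').\qquad∎$$

For a generator $b$ and $T\in\mathbb Z_N$, put
$$a_b(T)=(-1)^{\dim b}\sum_{k/L\in J_T}(\theta^k\bar e)_{bb}\in\mathbb Z.$$
This depends only on the $\theta$–orbit of $b$ and the coset $T+H_b$. The orbit has $L/|H_b|$ elements, so
$$\nu(T,F)=\sum_b\frac{a_b(T)}{|H_b|},\tag{4.2}$$
with one term for each orbit near $F$. In particular $N\nu(T,F)$ is an integer.

**Proposition 4.3.** *If $T$ and $T'$ have the same order, then $\nu(T,F)=\nu(T',F)$.*

*Proof.* By Dirichlet's theorem there are infinitely many primes $q\nmid2N$ with $qT=T'$ in $\mathbb Z_N$. Fix one. By Proposition 4.2 we may choose $\eta$ after $q$, and take $L=2^iN$. Then $e^q$ is an approximation to the identity, so it computes $\nu(T',F)$.

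Multiplication by $q$ permutes the residues modulo $L$. Hence
$$L\nu(T',F)=\sum_{j:\ qj/L\in J_{T'}}\operatorname{str}_F\big((\theta^j\bar e)^q\big),$$
where the condition on $j$ is read modulo $1$. Expand each supertrace as a sum over closed paths of length $q$. A contributing path starts at small distance from $F$, by (2.1). It stays at small distance from $F$, because $F$ is invariant. Cyclic rotation of the paths and Fermat's theorem therefore give
$$\operatorname{str}_F\big((\theta^j\bar e)^q\big)=\operatorname{str}_F(\theta^j\bar e)\pmod q.$$

A term on the right can be non-zero only if $j/L$ is at small distance from some $T''\in\mathbb Z_N$. For such $j$, the condition $qj/L\in J_{T'}$ means $qT''=T'$, that is, $T''=T$. Thus $L\nu(T',F)=L\nu(T,F)$ modulo $q$. Since $q\nmid L$, the integer $N\nu(T',F)-N\nu(T,F)$ is divisible by $q$. This integer does not depend on $q$, so it is zero. ∎

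**Definition 4.4.** For a piece $(d,h)$, let $\nu(d,h)$ be the common value of $\nu(T,X(d,h))$ for $T$ of order $d$. The *multiplicities* $\mu(m,g)$ are the unique solution of the triangular system
$$\nu(d,h)=\sum_{(m,g)\ge(d,h)}\frac{\mu(m,g)}m.\tag{4.3}$$
The *$S^1$–Euler characteristic* $\tilde\chi_{S^1}(X)$ is the sum (0.3), taken over all pieces.

### (B) Integrality and the local formula

The next theorem shows in particular that (0.3) is defined.

**Theorem 4.5.** *The multiplicities are integers, and for every $(T,F)$,*
$$\tau(T,F)=-\sum_{(m,g)\ge F}\mu(m,g)\,\langle g,mT\rangle.$$

*Proof.* **Step 1: passing to $\mathcal C$.** Let $\Sigma=\sum_k\theta^kD$, summed over $T-\frac1{2N}\le k/L<T+\frac1{2N}$. This sweep is induced by a cellular homotopy at tiny distance from $\phi_t$, $t\in J_T$. Near $Z_0$, let $\alpha_\#:C_*(K)\to\mathcal C$ and $\beta_\#:\mathcal C\to C_*(K)$ be induced by cellular approximations to $\alpha$ and $\beta r$.

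The sweeps $\Delta_T$ and $\beta_\#\Sigma\alpha_\#$ both come from homotopies approximating $\beta\phi_t\alpha$. Nearby maps into $X$ are joined by short homotopies, so these two homotopies are joined by one whose tracks are tiny in $X$. Making it cellular shows that the two sweeps differ by operators of the kinds in Lemma 2.2(a).

Also, $\alpha_\#\beta_\#$ is an approximation to the identity, so it is admissibly homotopic to $e$. Lemma 2.2 now gives
$$\tau(T,F)=[\operatorname{Tr}_F(\beta_\#\Sigma\alpha_\#)]=[\operatorname{Tr}_F(\Sigma\alpha_\#\beta_\#)]=[\operatorname{Tr}_F(\Sigma e)].$$

**Step 2: computing the trace.** By Lemma 2.2(b) we may use the basis $\{b,Db\}$. The operator $\Sigma e$ kills $Db$ and sends $b$ to $D\sum_k\theta^k\bar eb$. Since $\partial Db=(\theta-1)b-D\partial b$, the chain $\operatorname{Tr}_F(\Sigma e)$ is the part over $F$ of
$$\sum_n(-1)^n\operatorname{trace}\Big((\theta-1)\otimes\sum_k\theta^k\bar e_n\Big).$$

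Suppose the orbit of $b$ contributes. Then $y_b$ is fixed by $H_b$ and nearly fixed by $T$. Let $\mathbb Z_m$ be the group generated by $H_b$ and $T$. By compactness, $y_b$ is at small distance from a unique piece $(m,g)\ge F$.

Lift the generators in this orbit along the flow, and lift each $Db$ with $b$. The entries of $\theta$ on the orbit are then $1$, except for one entry $g_b^{-1}$, where $g_b=g^{m/|H_b|}$. Terms $1\otimes c$ are boundaries. The one remaining term has coefficient $a_b(T)$ and marker $g^{-mT}$. By (1.1) its class is
$$a_b(T)\,[g_b^{-1}\otimes g_bg^{-mT}]=-a_b(T)\,[\mathbb Z_m:H_b]\,\langle g,mT\rangle.$$

For each piece $(m,g)$, define
$$f_{m,g}=\sum a_b(w)\,[\mathbb Z_m:H_b]\,\mathbf 1_{w+H_b}\in R_m.$$
The sum is over the orbits of generators $b$ near $X(m,g)$ and the cosets $w+H_b$ which generate $\mathbb Z_m$. Together with (4.2), the calculation above gives
$$\nu(T,F)=\sum_{(m,g)\ge F}\frac{f_{m,g}(T)}m,\qquad \tau(T,F)=-\sum_{(m,g)\ge F}f_{m,g}(T)\,\langle g,mT\rangle.\tag{4.4}$$

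**Step 3: making the functions constant.** Suppose we subtract $pf'$ from $f_{m,g}$, where $f'\in R_{m/p}$, and add $f'$ to $f_{m/p,g^p}$. By (1.1), both formulas in (4.4) remain true. If $(m/p,g^p)$ is not a piece, we simply discard $f'$. This is harmless, since in that case $g^p=1$ and no piece lies below $(m/p,g^p)$.

Assume inductively that $f_{m',g'}$ is constant on $\mathbb Z_{m'}$ whenever $m'>m$. Apply the first formula in (4.4) with $F=X(m,g)$. By Proposition 4.3, $f_{m,g}$ takes one integer value $c$ on all generators of $\mathbb Z_m$. By Lemma 1.2,
$$f_{m,g}-c\mathbf 1_{\mathbb Z_m}\in\sum_{p\mid m}pR_{m/p}.$$
The moves just described therefore replace $f_{m,g}$ by $c\mathbf 1_{\mathbb Z_m}$, changing only functions with smaller $m$.

At the end of this descending induction every $f_{m,g}$ is an integer constant on $\mathbb Z_m$. These constants solve (4.3), so they are the multiplicities. The second formula in (4.4) is then the assertion. ∎

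### (C) Computing the multiplicities

Let $\psi:X\to X$ be equivariant and sufficiently close to the identity. Choose a $\Lambda$–linear approximation to $\psi$ at scales much finer than the displacement allowed for $\psi$. At the coarser scale it is an approximation to the identity, so it computes $\nu$ by Proposition 3.3 and Lemma 4.1. At the finer scale, only generators near orbits preserved by $\psi$ contribute to (4.1).

**Proposition 4.6.** *If $X$ is a finite $S^1$–CW complex and $(m,g)$ is a piece, then $\mu(m,g)=\sum(-1)^n$. The sum is over the $S^1$–$n$–cells, for all $n$, whose isotropy has order $m$ and whose primitive loop is conjugate to $g$. Thus (0.3) equals (0.1).*

*Proof.* Define an equivariant homotopy $\psi_s$, $0\le s\le1$, with $\psi_0=\mathrm{id}$, by induction over the $S^1$–skeleta. For a characteristic map $c:S^1/H\times D^n\to X$, put
$$\psi_s\,c(z,v)=\begin{cases}c(z,(1+s)v),&(1+s)|v|\le1,\\ \psi_{(1+s)|v|-1}\,c(z,v/|v|),&(1+s)|v|\ge1.\end{cases}$$
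Let $\psi=\psi_s^k$, where $k$ exceeds the dimension and $s>0$ is close to zero. The only orbits preserved by $\psi$ are the central orbits $v=0$. Moreover, $\psi$ carries a neighborhood of each skeleton into that skeleton.

Near a central orbit, $\psi$ therefore factors through the open cell $S^1/H\times\mathbb R^n$, where it has the form $(z,v)\mapsto(z,\lambda v)$ with $\lambda>1$. The proof of Lemma 4.1, localized at this orbit, lets us compute its contribution inside the cell.

Embed the cell in $\mathbb C_{|H|}\times\mathbb R^n$. Use the tensor product of radial retraction onto the unit circle with a cellular approximation to $v\mapsto\lambda v$. By the local Hopf trace formula, the contribution to (4.1) is $(-1)^n/|H|$ if $T\in H$, and zero otherwise. So the signed numbers of cells solve (4.3). Cells omitted by Definition 2.1 contribute zero to (0.1). ∎

**Corollary 4.7.** *If the action extends to a continuous $T^2$–action with finite isotropy groups, then all the multiplicities vanish, and $\tilde\chi_{S^1}(X)=0$.*

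*Proof.* By compactness there are only finitely many isotropy groups $H$. Choose $\psi\in T^2$ close to the identity and outside all the subgroups $S^1\cdot H$. It preserves no circle orbit, so $\nu=0$. ∎

## §5. The trace formula

When the action has a fixed point, Proposition 2.3 leaves one component undetermined. The following lemma supplies it.

**Lemma 5.1.** *If $\gamma_0=1$, then $\varepsilon_*\tilde{\mathcal X}_1(K)(\gamma)=0$.*

*Proof.* Since $H_1(X)$ is finitely generated, it suffices to pair with classes $u\in H^1(X;A)$, where $A=\mathbb Z/p^j$. Applying $u$ to the entries of $\tilde\partial$ gives the connecting map for the local system $A[\epsilon]/(\epsilon^2)$ with monodromy $1+\epsilon u$. Up to sign, this map is cap product with $u$. So the pairing is, up to sign, the Lefschetz number of $u\cup\Delta^*(\,\cdot\,)$ on $R\Gamma(X;A)$. Here $\Delta^*$ is pullback by the action followed by integration over the circle.

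Filter by the closed invariant sets $Y_i=X_{p^i}$, $0\le i\le j$. By Smith theory [Br, III.7], each has finite total Čech cohomology modulo $p$. Hence the complexes
$$M_i=R\Gamma(Y_i,Y_{i+1};A)\quad(i<j),\qquad M_j=R\Gamma(Y_j;A)$$
are perfect over $A$. Our endomorphism is defined in the filtered derived category, so its Lefschetz number is the sum of those on the $M_i$ [I, V.3.7]. On $M_i$ we have $\Delta^*=p^i\Delta_i^*$, where $\Delta_i^*$ belongs to the circle $S_i=S^1/\mathbb Z_{p^i}$. In particular $M_j$ contributes zero.

For $i<j$, let $B_i$ be the Borel cochain complex of $(Y_i,Y_{i+1})$ for $S_i$. There is a Gysin triangle
$$B_i\xrightarrow{\ \pi^*\ }M_i\xrightarrow{\ \pi_!\ }B_i[-1],\qquad \Delta_i^*=\pi^*\pi_!,\qquad\pi_!\pi^*=0.$$
The isotropy groups of $S_i$ on $Y_i-Y_{i+1}$ are finite of order prime to $p$. Thus $B_i$ computes the compactly supported cohomology of a finite dimensional orbit space, and its cohomology modulo $p$ is bounded. The Gysin sequence shows that this cohomology is finite in each degree. So $B_i$ is perfect.

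The class $p^iu$ vanishes on every $S_i$–orbit in $Y_i$, because $\gamma_0=1$. By the Gysin sequence of $Y_i$, it equals $\pi^*v$ for a Borel class $v$. The endomorphism of $M_i$ is therefore $\pi^*\circ(v\cup\pi_!)$. Its Lefschetz number equals that of $v\cup\pi_!\pi^*=0$ on $B_i$. ∎

**Theorem 5.2.** *Let $S^1$ act continuously on a compact connected ENR $X$. Let $K$ be a finite CW complex with a simple homotopy equivalence to $X$, used to identify fundamental groups and to transport $\gamma$. Then the lifts of the cells of $K$ can be chosen so that*
$$\tilde{\mathcal X}_1(K)(\gamma)=\tilde\chi_{S^1}(X)=-\sum_{(m,g)}\mu(m,g)\sum_{i=1}^m\langle g,i\rangle\quad\text{in }HH_1(\mathbb ZG).$$
*For arbitrary lifts, the two sides differ by an element of $(1-\gamma)HH_1(\mathbb ZG)_1$.*

*Proof.* By §1(A), it suffices to prove the last assertion for the complex $K$ of §2(C). Sum the formula of Theorem 4.5 over all $(T,F)$.

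If there is no fixed point, each piece $(m,g)$ occurs once for each $T=i/m$, $1\le i\le m$. The sum is $\tilde\chi_{S^1}(X)$, and Proposition 2.3 finishes the proof.

If there is a fixed point, then $\gamma_0=1$. The value $T=i/m$, of order $d$, is omitted only when $g^{m/d}=1$, and then $\langle g,i\rangle$ has trivial marker. By Proposition 2.3,
$$\tilde{\mathcal X}_1(K)(\gamma)-\tilde\chi_{S^1}(X)\in HH_1(\mathbb ZG)_1.$$
The map $\varepsilon_*$ is injective on this summand. It kills the first term by Lemma 5.1. It kills the second because $\varepsilon_*\sum_{i=1}^m\langle g,i\rangle=\{g^m\}=0$. ∎

*Remark.* The markers of $(1-\gamma)HH_1(\mathbb ZG)_1$ are $1$ and $\gamma_0^{-1}$, both in the Gottlieb subgroup. So Theorem 5.2 and Proposition 4.6 contain [GN, Theorem 4.9].

## §6. Homotopy invariance

**Theorem 6.1.** *Let $X$ and $X'$ be compact connected ENRs with continuous circle actions. Let $f:X\to X'$ be a homotopy equivalence, not assumed equivariant, with $f_*\gamma=\gamma'$.*

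1. *If $f$ is simple, for example a homeomorphism, then $f_*\tilde\chi_{S^1}(X)\equiv\tilde\chi_{S^1}(X')$.*
2. *If $\gamma_0$ is trivial or has infinite order, then $f_*\tilde\chi_{S^1}(X)=\tilde\chi_{S^1}(X')$, whether or not $f$ is simple.*
3. *For each $n\ge2$, the lens space $L(n,1)$ has two linear actions with the same $\gamma$, with $\gamma_0$ of order $n$, and with different $S^1$–Euler characteristics.*

*Proof.* By Theorem 5.2 and (1.2), the difference of the two invariants has the form $(1-\gamma)\xi$. When $f$ is simple, $\xi\in HH_1(\mathbb ZG)_1$. This proves (1), and also (2) when $\gamma_0=1$.

Suppose $\gamma_0$ has infinite order. If $y^b=\gamma_0^a$ with $b>0$, put $\rho(y)=a/b$. This number is well defined and invariant under conjugation, and $\rho(y\gamma_0)=\rho(y)+1$. Every marker in (0.3) has $\rho\in[-1,0)$. So each $\gamma$–orbit of components on which $(1-\gamma)\xi$ is non-zero is a free orbit, and contains just one non-zero component. But $\xi$ has finite support, so on a free orbit $(1-\gamma)\xi$ is either zero or has at least two non-zero components. This proves (2).

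For (3), let $\mathbb Z_n$ act on $S^3$ by scalars, and let $g$ be the standard generator of $\pi_1L(n,1)$. Consider
$$\phi_t[z_1,z_2]=[e^{2\pi iat/n}z_1,\ e^{2\pi ibt/n}z_2],\qquad (a,b)=(1,1)\ \text{ or }\ (1+n,1-n).$$
The two loops in $U(2)/\mathbb Z_n$ differ by a loop in $SU(2)$. They therefore define the same $\gamma$, and $\gamma_0=g$.

The first action is free with quotient $S^2$, so its invariant is $-2\langle g,1\rangle$. For the second, the two core circles have types $(n+1,g)$ and $(n-1,g^{-1})$. Their complement has an open annulus as quotient and contributes zero. By Proposition 4.6 and (1.1), the invariant is
$$-\sum_{i=1}^{n+1}\langle g,i\rangle+\sum_{i=1}^{n-1}\langle g,-i\rangle=-\langle g,1\rangle-\langle g,0\rangle.$$
This has a non-zero component with trivial marker, whereas $-2\langle g,1\rangle$ does not. ∎

**Example 6.2.** Let $Y$ be the presentation complex of $\langle g\mid g^5\rangle$. Let $X=S^1\times Y$, with the circle rotating the first factor. The element $u=g+g^{-1}-1$ is a unit, with inverse $g^2+g^{-2}-1$. Choose a finite complex $X'$ and a homotopy equivalence $X\to X'$ with torsion $u$.

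For abelian $G$ we have $HH_1(\mathbb ZG)=H_1(G)\otimes\mathbb ZG$, with the second factor recording markers. In these terms
$$\operatorname{DT}(u)=\{g\}\otimes(g-g^{-1})u^{-1}=\{g\}\otimes(-2g-g^2+g^3+2g^4).$$
By (1.2), $\tilde{\mathcal X}_1(X')(\gamma)$ has a non-zero component with marker $g$, for every choice of lifts. Since $\rho(g)=0$, it is not of the form (0.3). Thus no continuous circle action on a compact ENR simple homotopy equivalent to $X'$ realizes $\gamma$, although a free action on $X$ does.

*Remark.* Since $\chi(Y)=1$, Gottlieb's theorem [Go] shows that $g$ is not in the Gottlieb subgroup of $X$. So the example also shows that the derivation $\tilde{\mathcal X}''_1$ of [GN] is not a homotopy invariant, as was suspected in the remark following [GN, Theorem 2.10]. This last point uses only their torsion formula. The Dennis trace plays a similar role for the loop coproduct [KP, NS].
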